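# Linear equations of infinite order for Painlevé and isomonodromic tau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rank 2 isomonodromy equations on the Riemann sphere, with any number of regular and unramified irregular poles, are equivalent to linear differential equations of infinite order. The coordinate ring of the monodromy manifold is realized as a commutative ring of local operators in the isomonodromic times. For irreducible monodromy, the joint eigenspace is spanned by the tau function. Tau functions are also shown to be complete: every holomorphic germ is an integral of them. For Painlevé V the operators are constructed at arbitrary Virasoro central charge, and they represent the quantized monodromy cubic.

## 1 Introduction and description of results

Two kinds of differential equations appear in this paper: the nonlinear equations of isomonodromic deformations, whose simplest cases are the Painlevé equations, and linear equations of infinite order. A generic Painlevé transcendent cannot be expressed through solutions of linear ODEs of finite order (see e.g. [Um]). We will see that this obstruction disappears at infinite order.

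### 1.1 Local operators

A differential operator of infinite order in $t\in\mathbb C^d$ is a series
$$P=\sum_\alpha a_\alpha(t)\,\partial^\alpha,\qquad \bigl(\alpha!\,|a_\alpha(t)|\bigr)^{1/|\alpha|}\to0\ \text{ locally uniformly}.\tag{1.1}$$
These operators form a ring $\mathcal D^\infty$. They act on holomorphic functions without changing the domain, so we call them *local*. For example, $\cos\sqrt{\partial_t}$ is local and the shift $e^{\partial_t}$ is not.

Sato discovered that the Jacobi theta constant, as a function of the modulus, is characterized by local equations [Sa, SKK]; see [Ka] for a recent account. Up to a common factor, theta constants with characteristics are the tau functions of Picard's solutions of Painlevé VI. Our aim is to pass from this solvable case to general transcendents.

### 1.2 Tau functions and monodromy

Consider a system $\partial_zY=A(z)Y$, where $A$ is a traceless rational $2\times2$ matrix with poles $a_1,\dots,a_n$ and $a_\infty=\infty$ of Poincaré ranks $r_\nu\ge0$. We place a pole of maximal rank $r$ at infinity and set $u_\nu=z-a_\nu$, $u_\infty=1/z$. As in [JMU], the formal solutions are assumed to be
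$$G_\nu\,e^{\Theta_\nu\sigma_3},\qquad \Theta_\nu=\sum_{k=1}^{r_\nu}t_{\nu,k}u_\nu^{-k}+\theta_\nu\log u_\nu,\qquad G_\nu\in \mathrm{SL}_2(\mathbb C[[u_\nu]]),\tag{1.2}$$
with $t_{\nu,r_\nu}\ne0$ at irregular poles, $2\theta_\nu\notin\mathbb Z$ at regular poles, and $G_\infty=1+g_1/z+\dots$. The exponents $\theta_\nu$ are fixed throughout.

Affine changes of $z$ allow us to freeze two parameters. We freeze $t_{\infty,r},t_{\infty,r-1}$ if $r\ge2$; $t_{\infty,1}$ and $a_1=0$ if $r=1$; and $a_1=0$, $a_2=1$ if $r=0$. The remaining $d=\sum_\nu(r_\nu+1)-3\geq1$ parameters are the times, and $\mathcal T$ denotes the universal cover of their domain. The case $d=1$ gives Painlevé II–VI, and $d>1$ gives the Garnier systems and their unramified confluences.

Choose paths from a base point to the poles, such that the corresponding simple loops generate the fundamental group. A regular pole carries one *end*. An irregular pole carries $2r_\nu+1$ ends. These are consecutive directions with $\operatorname{Re}(t_{\nu,r_\nu}u_\nu^{-r_\nu})=0$, the last being the first after a full turn. Each end comes with a branch of $\log u_\nu$, and all choices are transported continuously over $\mathcal T$.

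An end $e$ determines a canonical solution $Y_e$. It equals (1.2) at a regular pole, and is asymptotic to (1.2) for $|\arg u_\nu-\arg e|<\pi/r_\nu$ at an irregular one. Fix an end $o$ at infinity and write
$$Y_e=Y_oC_e,\qquad \Pi_e=C_eE_{11}C_e^{-1},\qquad E_{11}=\operatorname{diag}(1,0).$$
The projectors $\Pi_e$ encode the Stokes and connection matrices, up to rescaling of columns at the finite poles. We call them the *monodromy data*.

Every system extends to a family over $\mathcal T$ with constant $C_e$. The family has a tau function $\tau$ [JMU], which is holomorphic on $\mathcal T$ [Mi]. The function $\tilde\tau=\tau\,(g_1)_{12}$ is also holomorphic: it is either zero or the tau function of a Schlesinger transform [JM].

### 1.3 Linearization and completeness

**Theorem A.** *There are matrices $\hat\Pi_e\in\mathrm{Mat}_2(\mathcal D^\infty(\mathcal T))$, independent of the monodromy data, with the following property. Take any isomonodromic family, with data $(\Pi_e)$. On any connected open subset of $\mathcal T$, the holomorphic solutions $F=\operatorname{diag}(f,g)$ of the finite linear system*
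$$\hat\Pi_e\,F=F\,\Pi_e\qquad\text{for all ends }e\tag{1.3}$$
*are exactly the constant multiples of $\operatorname{diag}(\tau,\tilde\tau)$.*

The off-diagonal part of (1.3) shows that the Bäcklund transformation $\tau\mapsto\tilde\tau$ is, generically and up to a constant, a *linear* operator independent of the solution. A scalar version of the theorem holds for Painlevé I (Subsection 5.2). Thus all six Painlevé equations are linearized.

The operators come from the monodromy of a Belavin–Polyakov–Zamolodchikov (BPZ) equation satisfied by $\tau Y$. That equation is known for the Painlevé equations [Su, ZZ] and for Schlesinger systems [No]. What we add is that its Stokes and connection matrices are local operators, and that they determine $\tau$.

The next result is a nonlinear counterpart of the Borel–Laplace representation by exponentials.

**Theorem B.** *Let $f$ be holomorphic near $t_0\in\mathcal T$. There are a ball around $t_0$, a Borel family $(\tau_\xi)_{\xi\in\mathbb C^d}$ of tau functions uniformly bounded on this ball, and a finite complex measure $\mu$, such that on the ball*
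$$f(t)=\int\tau_\xi(t)\,d\mu(\xi).$$
*In particular, a local operator that annihilates all tau functions is zero.*

Let $\mathcal M$ be the set of monodromy data of systems with the given exponents. Let $\mathfrak R$ be the algebra of functions on $\mathcal M$ generated by traces of products of the $\Pi_e$. This is the coordinate ring of the monodromy manifold. The data are called *irreducible* if the $\Pi_e$ have no common invariant line.

**Theorem C.** *For every $X\in\mathfrak R$ there is a unique $\hat X\in\mathcal D^\infty(\mathcal T)$ such that $\hat X\tau=X(x)\,\tau$ for every tau function $\tau$ with monodromy $x$. The map $X\mapsto\hat X$ is an injective homomorphism of algebras, so these operators commute. If $x$ is irreducible, the solutions of*
$$\hat Xf=X(x)f\qquad\text{for all }X\in\mathfrak R$$
*on a connected open set are exactly the multiples of $\tau$.*

In the Fuchsian case, Iorgov, Lisovyy and Teschner [ILT] showed that tau functions diagonalize the Verlinde loop operators. There the operators act by shifts on the labels of $c=1$ conformal blocks. Hao and Neitzke [HN] conjectured that joint eigenspaces of Verlinde operators on spaces of conformal blocks are generically one-dimensional. Theorem C is an analytic counterpart of this statement on the sphere, with arbitrary unramified irregular punctures.

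### 1.4 Painlevé V and arbitrary central charge

Lisovyy, Nagoya and Roussillon [LNR] proved that the Painlevé V tau function is a Fourier series of $c=1$ confluent blocks near $t=0$. They also studied two similar expansions at infinity (see also [NN]). The three expansions correspond to three coordinate systems on the cubic surface
$$X_\sigma X_+X_-+X_+^2+X_-^2-X_\sigma-A_+X_+-A_-X_-+A_*=0.\tag{1.4}$$

Write $c=1-6(\beta-\beta^{-1})^2$ with $\beta\ne0$. For Painlevé V parameters $\theta_0,\theta_t,\theta_*$, put
$$q=e^{i\pi(\beta^2-1)},\qquad e_*=e^{i\pi\beta\theta_*},\qquad p_\nu=2\cos2\pi\beta\theta_\nu,$$
$$A_\pm=e_*^{\mp1}p_0+e_*^{\pm1}p_t,\qquad A_*=e_*^2+e_*^{-2}+p_0p_t,\qquad [X,Y]_q=qXY-q^{-1}YX.$$

**Theorem D.** *Let $2\beta\theta_0,2\beta\theta_t\notin\mathbb Z$. The monodromy of the confluent BPZ equation (5.1) with central charge $c$ defines local operators $\hat X_\pm,\hat X_\sigma$ in $t$ satisfying*
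$$\begin{aligned}[\hat X_+,\hat X_-]_q&=q-q^{-1},\\ [\hat X_\sigma,\hat X_+]_q&=(q-q^{-1})A_--(q^2-q^{-2})\hat X_-,\\ [\hat X_-,\hat X_\sigma]_q&=(q-q^{-1})A_+-(q^2-q^{-2})\hat X_+,\end{aligned}\tag{1.5}$$
$$q\hat X_-\hat X_\sigma\hat X_++q^2\hat X_+^2+q^2\hat X_-^2-q^{-1}\hat X_\sigma-qA_+\hat X_+-qA_-\hat X_-+A_*=0.\tag{1.6}$$
*For $\beta=1$ they generate the ring of Theorem C. A Painlevé V tau function with $X_+X_-\ne1$ is then, up to a factor, the only solution of the two linear ODEs*
$$\hat X_+f=X_+f,\qquad \hat X_-f=X_-f.$$

Quantum cubics of this form were obtained by Mazzocco [Ma], who deformed the relations of the monodromy group; see also [CMR]. Our algebraic computation follows that idea. Here the deformed relations arise as the actual monodromy of a differential equation, for every complex $c$. Xu [Xu] has constructed quantum Stokes matrices for a different class of equations, over an $\hbar$-adically completed algebra.

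## 2 Linear equations with operator coefficients

### 2.1 A Volterra lemma

Local operators are exactly the continuous endomorphisms of the sheaf $\mathcal O$ of holomorphic functions. Indeed, for such an endomorphism $P$, put $\alpha!\,a_\alpha(t)=P[(\cdot-t)^\alpha](t)$. Continuity on arbitrarily small polydiscs gives the decay in (1.1), and Taylor's formula gives the series. Below, isomorphisms of sheaves are understood to be continuous in both directions.

Let $U$ be a polydisc, let $U_\delta$ be the polydisc with radii smaller by $\delta$, and let $\|\cdot\|_U$ be the supremum norm. A first order operator $N=b+\sum_jc_j\partial_j$ with matrix coefficients has *size* $(b^*,c^*)$ if $\|b\|_U\le b^*$ and $\sum_j\|c_j\|_U\le c^*$. Cauchy estimates on $k$ nested polydiscs give
$$\|N_k\cdots N_1f\|_{U_\delta}\le\prod_{i=1}^k\bigl(b_i^*+kc_i^*/\delta\bigr)\,\|f\|_U.\tag{2.1}$$
The following lemma is a form of Ovsyannikov's method [Ov].

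**Lemma 2.1.** *Consider the equation $\mathbf f(s)=\mathbf f_0+\int_{s_0}^sN(s,s')\mathbf f(s')\,ds'$ along a path, with $s_0$ possibly infinite. Let $N(s,s')$ have size $(b(s'),c(s'))$, where $B=\int b<\infty$ and $C=\int c\le\delta/6$. Then the Picard series converges on $U_\delta$ to a bounded solution, which depends continuously on $\mathbf f_0$. For small $B+C/\delta$ one has $\|\mathbf f-\mathbf f_0\|_{U_\delta}=O(B+C/\delta)\|\mathbf f_0\|_U$. If $\mathbf f_0=0$, every solution bounded on $U$ vanishes.*

*Proof.* By (2.1), the $k$-fold iterate of the integral operator has norm at most
$$(B+kC/\delta)^k/k!\le(eB/k+eC/\delta)^k$$
from $U$ to $U_\delta$. All the assertions follow. ∎

### 2.2 Operator monodromy

Consider an operator
$$L=\partial_z^2+\mathsf p\,\partial_z+V+\mathsf w,$$
where $V$ is a vector field in $t$. The coefficients are holomorphic in $(z,t)$ away from finitely many poles. A change of variable $z\mapsto\tilde z(z,t)$ preserves this form, once we divide by the new leading coefficient. Let $\mathcal S$ be the sheaf, on the space of times, of solutions of $L\Psi=0$ holomorphic on the universal cover of the $z$-domain.

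*Cauchy data at any point $z=z_0(t)$ define an isomorphism $\mathcal S\to\mathcal O^2$.* To see this, translate $z_0$ to a constant and write the equation as a system for $(\Psi,\eta\,\partial_z\Psi)$. The derivatives in $t$ then carry the factor $\eta$. Taking $\eta$ small, we may apply Lemma 2.1 along any compact path, with arbitrarily small $\delta$.

Write $L$ in a local coordinate $u$ at a pole. We call the pole *admissible of rank $r$* if there are functions
$$\psi_\pm=u^\rho e^{\pm S},\qquad S=\sum_{k=1}^rs_k(t)u^{-k}+\vartheta\log u,$$
with constant $\rho,\vartheta$, such that
$$u^{r+1}V\quad\text{and}\quad u^{r+1}L\psi_\pm/\psi_\pm\quad\text{are holomorphic at }u=0.\tag{2.2}$$
We require $s_r\ne0$ if $r\geq1$, and $2\vartheta\notin\mathbb Z$ if $r=0$. Ends are defined as in Subsection 1.2.

**Proposition 2.2.** *Each end $e$ of an admissible pole determines an isomorphism $J_e:\mathcal S\to\mathcal O^2$ with the following properties.*

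1. *If $r=0$, then $J_e\Psi=(f_+,f_-)^T$ means that $\Psi=\sum_\pm\psi_\pm\,(f_\pm+O(u))$, with holomorphic brackets.*
2. *If $r\ge1$, then $J_e\Psi=(f,0)^T$ means that $\Psi=\psi_+(f+o(1))$ for $|\arg u-\arg e|\le2\pi/3r$, locally uniformly in $t$. The same holds for $(0,f)^T$ and $\psi_-$.*
3. *For adjacent ends, $J_{e'}J_e^{-1}$ is unipotent triangular. It is upper triangular if $\psi_+$ decays between $e$ and $e'$, and lower triangular otherwise.*

*Consequently $J_{e'}J_e^{-1}\in\mathrm{GL}_2(\mathcal D^\infty)$ for any two ends, at the same pole or not.*

*Proof.* Use the variable $x=u$ if $r=0$. If $r\geq1$, use $x=S$ on a sector of small $u$. In both cases $S$ does not depend on $t$ at fixed $x$. Rewrite $L$ and $V$ in this variable, and define $\mathbf f=(\mathbf f_+,\mathbf f_-)^T$ by
$$\Psi=u^\rho(\mathbf f_++\mathbf f_-),\qquad\partial_x\Psi=u^\rho\sum_\pm\mathbf f_\pm\,\partial_x\log\psi_\pm .$$
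Variation of constants turns $L\Psi=0$ into
$$\partial_x\mathbf f=S_x\sigma_3\mathbf f+N\mathbf f,\qquad N=\begin{pmatrix}-R_+&-R_-\\R_+&R_-\end{pmatrix},\qquad R_\pm=\frac{L\psi_\pm/\psi_\pm+V}{2S_x}.\tag{2.3}$$

*Regular pole.* By (2.2), $N=\sum_{j\ge0}N_ju^j$, where $N_j$ has size $(K^{j+1},K^{j+1})$ for some $K$. The substitution $\mathbf f=\mathsf G(u)u^{\vartheta\sigma_3}\mathbf f_0$ with $\mathsf G=1+\sum_{n\ge1}\mathsf G_nu^n$ leads to
$$n\mathsf G_n-\vartheta[\sigma_3,\mathsf G_n]=\sum_{m<n}N_{n-1-m}\mathsf G_m.$$
The left side multiplies the entries of $\mathsf G_n$ by $n$ or $n\pm2\vartheta$. After enlarging $K$, these numbers have modulus at least $n/K$. So an entry of $\mathsf G_n$ is a sum of at most $4^n$ products of $k\le n$ first order operators, each divided by a number of modulus at least $k!/K^k$. By (2.1),
$$\|\mathsf G_nf\|_{U_\delta}\le(K'/\delta)^n\|f\|_U\qquad(\delta\le1).$$
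The formal inverse of $\mathsf G$ satisfies the same kind of recursion, with $N$ on the right, and obeys the same bound. Both series therefore converge for $|u|<\delta/K'$. Put $J_e\Psi=\mathbf f_0$. Since $\delta$ is arbitrary and the Cauchy problem loses no domain, $J_e$ is an isomorphism.

*Irregular pole.* Now $S_x=1$, and (2.2) shows that the coefficients of $N$ are $O(|x|^{-1-1/r})$. An end corresponds to a ray $\operatorname{Re}x=0$. On this ray $e^{-x\sigma_3}\mathbf f$ satisfies an equation with integrable coefficients. Define $J_e\Psi$ as its limit at infinity. Lemma 2.1 applies in both directions on the part $|x|\ge R$ of the ray, with $\delta\to0$ as $R\to\infty$. Together with the Cauchy problem, this shows that $J_e$ is an isomorphism.

Let $e,e'$ be the rays $\arg x=\pm\pi/2$. Solve
$$\mathbf g(x)=\begin{pmatrix}0\\f\end{pmatrix}-\int_x^\infty\begin{pmatrix}e^{2(x-x')}&0\\0&1\end{pmatrix}N(x')\,\mathbf g(x')\,dx'$$
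along rays of direction $\gamma=\pi/4$ or $\gamma=-\pi/4$ that stay far from the origin. Then $\mathbf f=e^{-x}\mathbf g$ solves (2.3). By Lemma 2.1, $\Psi=\psi_-(f+o(1))$ in closed subsectors of $|\arg x-\gamma|<\pi$, and $J_e\Psi=J_{e'}\Psi=(0,f)^T$.

Hence the two choices of $\gamma$ give the same solution, and its asymptotics holds in closed subsectors of $|\arg x|<5\pi/4$. The other half-planes are treated in the same way. This proves that $J_e^{-1}(f,0)^T$ and $J_e^{-1}(0,f)^T$ have the asymptotics stated in 2. Conversely, that asymptotics determines $J_e\Psi$, because $\psi_+/\psi_-$ oscillates on the ray.

It remains to prove 3. We have shown that $J_{e'}J_e^{-1}$ fixes $(0,f)^T$. If it maps $(f,0)^T$ to $(f',g)^T$, comparison of the asymptotics on $\arg x=0$ gives $f'=f$. ∎

Let $\mathsf m$ denote continuation along the loop around the pole. Let $e'$ be the end $e$ after this turn, with $e'=e$ if $r=0$. The construction gives
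$$J_e\,\mathsf m=\Lambda\,J_{e'},\qquad\Lambda=\operatorname{diag}(\mathsf m\psi_+/\psi_+,\ \mathsf m\psi_-/\psi_-),\tag{2.4}$$
and $\Lambda$ is a constant matrix.

## 3 Isomonodromic deformations

### 3.1 Preliminaries

We recall two facts from [JMU]. Let $\partial$ be a vector field on $\mathcal T$, acting at fixed $z$. Primes denote derivatives in the spectral variable.

First, $B=\partial Y_e\,Y_e^{-1}$ is rational in $z$ and independent of $e$. Its expansion at $a_\nu$ is
$$B=\partial G_\nu\,G_\nu^{-1}+G_\nu\,\partial\Theta_\nu\,\sigma_3\,G_\nu^{-1}.$$
Second, the tau function is defined by
$$\partial\log\tau=-\sum_\nu\operatorname{res}_{a_\nu}\operatorname{tr}(G_\nu^{-1}G_\nu'\sigma_3)\,\partial\Theta_\nu\,dz .$$
It does not change when $A$ is conjugated by a constant matrix.

The function $Q=\frac12\operatorname{tr}A^2$ has the expansions
$$Q=\Theta_\nu'^2+\Theta_\nu'\operatorname{tr}(G_\nu^{-1}G_\nu'\sigma_3)+\tfrac12\operatorname{tr}(G_\nu^{-1}G_\nu')^2.$$
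It follows that
$$Q-\Theta_\nu'^2=O(u_\nu^{-r_\nu-1})\ \text{ at finite poles},\qquad Q-\Theta_\infty'^2=O(z^{r-3}).\tag{3.1}$$
Conversely, (3.1) determines the polar parts $\pm\Theta_\nu$ from $Q$.

Suppose that $w_\nu\partial_z$ are holomorphic vector fields near the poles, and that each $\partial\Theta_\nu-w_\nu\Theta_\nu'$ is holomorphic at $a_\nu$. The same expansions then give
$$\partial\log\tau=\sum_\nu\operatorname{res}_{a_\nu}w_\nu\,(\Theta_\nu'^2-Q)\,dz.\tag{3.2}$$

**Lemma 3.1.** *Fix distinct points $z_1,\dots,z_d$ away from the poles. For every $p\in\mathbb C^d$ there is a system with the prescribed $\Theta_\nu$ such that $Q(z_k)=p_k^2$ for all $k$. Up to constant conjugation, it satisfies $A=O(1+|p|)$, locally uniformly in the times and in $z$ away from the poles.*

*Proof.* Let $D=\prod_{\nu\ne\infty}(z-a_\nu)^{r_\nu+1}$. Conditions (3.1) and $Q(z_k)=p_k^2$ form a Hermite interpolation problem with $2d+3$ conditions for the polynomial $D^2Q$, of degree $2d+2$. It has a unique solution, affine in the $p_k^2$.

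Let $P_{12}=\prod_k(z-z_k)$. Let $P_{11}$ be the polynomial of degree $d+1$ with the same leading coefficient as $D\Theta_\infty'$, with no $z^d$ term, and with $P_{11}(z_k)=p_kD(z_k)$. Then $P_{21}=(D^2Q-P_{11}^2)/P_{12}$ is a polynomial of degree at most $d+1$. Take
$$A=\frac1D\begin{pmatrix}P_{11}&\lambda P_{12}\\\lambda^{-1}P_{21}&-P_{11}\end{pmatrix},\qquad\lambda=1+|p|.\qquad∎$$

### 3.2 The BPZ equation

Put $\phi(z)=1$, $z$ or $z(z-1)$ according as $r\ge2$, $r=1$ or $r=0$, and let
$$v_z(\zeta)=\frac{\phi(\zeta)}{\phi(z)(z-\zeta)}.$$
Let $h_\nu$ be the polar part of $\phi\Theta_\nu'$ at a finite pole $a_\nu$, and let $h_\infty$ be the polynomial part of $\phi\Theta'_\infty$. Define a vector field $V_z$ on $\mathcal T$ by
$$V_z\Theta_\nu(\zeta)=\frac{h_\nu(\zeta)-h_\nu(z)}{\phi(z)(z-\zeta)}-\delta_{\nu\infty}\,\kappa(z),\qquad\kappa(z)=\frac{h_\infty(0)-h_\infty(z)}{z\,\phi(z)}.\tag{3.3}$$
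The right side is the part of $v_z\Theta_\nu'$ with negative powers of $u_\nu(\zeta)$, and $\kappa$ is the constant term of $v_z\Theta_\infty'$ at $\zeta=\infty$.

Comparing coefficients in (3.3) determines $V_z$ and shows that it does not move the frozen parameters. Its components are rational in $z$. They are $O(u_\nu^{-r_\nu-1})$ at finite poles and $O(z^{r-3})$ at infinity. Finally, set
$$Q_0(z)=\sum_\nu\operatorname{res}_{\zeta=a_\nu}v_z(\zeta)\Theta_\nu'(\zeta)^2d\zeta,\qquad L=\partial_z^2+\frac{\phi'}{\phi}\partial_z+V_z-Q_0+\kappa.$$
The operator $L$ does not depend on the monodromy.

**Proposition 3.2.**

1. *For every isomonodromic family, $L$ annihilates the first row of $\tau Y_e$.*
2. *The vectors $V_{z_1},\dots,V_{z_d}$ form a basis of the tangent space of $\mathcal T$.*
3. *All poles of $L$ are admissible. One may take $\psi_\pm=e^{\pm\Theta_\nu}$ at finite poles, and $\psi_+=e^{\Theta_\infty}$, $\psi_-=z^{-1}e^{-\Theta_\infty}$ at infinity.*

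*Proof.* Take $\partial=V_z$. The matrix $B(\zeta)-v_z(\zeta)A(\zeta)$ is holomorphic at the finite poles and tends to $-\kappa\sigma_3$ at infinity. By Liouville's theorem,
$$B(\zeta)=v_z(\zeta)A(\zeta)-\frac{A(z)}{z-\zeta}-\kappa\sigma_3 .$$
Hence $B(z)=-A'-\frac{\phi'}\phi A-\kappa\sigma_3$. Since $Y''=(A'+Q)Y$, we obtain
$$Y''+\frac{\phi'}\phi Y'+V_zY=(Q-\kappa\sigma_3)Y.$$
Formula (3.2) with $w_\nu=v_z$ and the residue theorem give
$$V_z\log\tau=Q_0(z)-Q(z).\tag{3.4}$$
The last two identities prove 1.

Suppose that $\sum_kc_kV_{z_k}=0$ at some point of $\mathcal T$. By (3.4) and Lemma 3.1, $\sum_kc_k(Q_0(z_k)-p_k^2)=0$ for all $p$. So $c=0$, which proves 2.

By (3.4), $Q_0$ also satisfies (3.1). Setting $\zeta=z$ in (3.3) gives
$$\Theta_\nu''+\frac{\phi'}\phi\Theta_\nu'+V_z\Theta_\nu+\delta_{\nu\infty}\kappa=\frac{(\phi\Theta_\nu'-h_\nu)'}{\phi}.$$
The right side is $O(1/u_\nu)$ at a finite pole and $O(z^{-2-\deg\phi})$ at infinity. Since also $\kappa=O(1/u_\nu)$, condition (2.2) holds at the finite poles.

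At infinity, (2.2) requires $L\psi_\pm/\psi_\pm=O(z^{r-3})$. For $\psi_+$ this follows from the above. For $\psi_-$ there are two additional terms,
$$2\Bigl(\kappa+\frac{\Theta_\infty'}z\Bigr)=O(z^{-1-\deg\phi})\qquad\text{and}\qquad\frac2{z^2}-\frac{\phi'}{z\phi}.$$
The second is $O(z^{-2})$, and it is $O(z^{-3})$ when $r=0$. So both are $O(z^{r-3})$. ∎

### 3.3 Proof of Theorem A

Propositions 2.2 and 3.2 provide local operators
$$\hat C_e=J_oJ_e^{-1},\qquad\hat\Pi_e=\hat C_eE_{11}\hat C_e^{-1}.$$
We apply $J_e$ to a row of two solutions column by column, so that the result is a $2\times2$ matrix. By analytic continuation, it suffices to work on a polydisc where the isomonodromic family has no singularities.

*Existence.* Let $T_e$ be the image under $J_e$ of the first row of $\tau Y_e$. By (1.2) and Proposition 2.2, $T_e$ is diagonal, and $T:=T_o=\operatorname{diag}(\tau,\tilde\tau)$. Applying $J_o$ to the first row of $\tau Y_e=\tau Y_oC_e$ gives $\hat C_eT_e=TC_e$. Therefore
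$$\hat\Pi_eT=\hat C_eE_{11}T_eC_e^{-1}=\hat C_eT_eE_{11}C_e^{-1}=T\Pi_e.$$

*Uniqueness.* Let $F=\operatorname{diag}(f,g)$ solve (1.3). Then $F_e=\hat C_e^{-1}FC_e$ commutes with $E_{11}$, so it is diagonal. For adjacent ends we have
$$(\hat C_e^{-1}\hat C_{e'})\,F_{e'}=F_e\,(C_e^{-1}C_{e'}).$$
Both matrices in brackets are unipotent triangular. Comparing diagonal entries gives $F_{e'}=F_e$, so $F_e$ depends only on the pole.

Consider the rows of solutions $\Psi_e=J_e^{-1}F_e$. They satisfy $\Psi_e=\Psi_oC_e$. Hence the row vector $h=\Psi_eY_e^{-1}$ does not depend on $e$.

If $e'$ is $e$ after a full turn, then (2.4) gives $\mathsf m\Psi_{e'}=\Psi_e\Lambda$. Also $\mathsf mY_{e'}=Y_e\Lambda$. Thus $h$ is invariant under generators of the fundamental group, and is single-valued in $z$.

The sectors of Proposition 2.2 cover a punctured neighbourhood of each irregular pole. The asymptotics in that proposition show that $h$ is bounded near every finite pole and tends to $(f,0)$ at infinity. By Liouville's theorem $h=(f,0)$. So $\Psi_o$ is $f$ times the first row of $Y_o$.

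Now $L$ annihilates both $f\,(Y_o)_{11}$ and $\tau\,(Y_o)_{11}$. This forces $V_z(f/\tau)=0$ for all $z$. By part 2 of Proposition 3.2, $f/\tau$ is constant. Applying $J_o$ to $\Psi_o$ shows that $F$ is the same multiple of $T$. ∎

## 4 Completeness of tau functions

### 4.1 A Gaussian bound

We first construct tau functions that resemble exponentials. Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Proposition 4.1.** *Fix $t_0\in\mathcal T$. There are $\delta,K>0$ such that, for every $t_1$ with $|t_1-t_0|\le\delta$ and every $\xi\in\mathbb C^d$, some tau function satisfies*
$$\tau(t_1)=1,\qquad\bigl|\tau(t_1+y)\,e^{-\xi\cdot y}\bigr|\le Ke^{K\langle\xi\rangle|y|^2}\quad\text{for }|y|\le\delta.$$
*It can be chosen as a Borel function of $(t_1,\xi)$.*

The proof uses a Toeplitz representation of $\tau$, in the spirit of [Pa, CGL]. The new point is the dependence of the bound on $\xi$.

*Proof.* By (3.4), Lemma 3.1 and part 2 of Proposition 3.2, there is a system $A$ at time $t_1$ with $d\log\tau=\xi$ and $|p|^2=O(\langle\xi\rangle)$. A Borel choice of the square roots $p_k$ gives the last assertion.

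Fix small disjoint discs around the poles. Let $\mathcal C$ be their oriented boundary, and let $\|A\|$ be the supremum of $|A|$ on fixed annuli around $\mathcal C$. Thus $\|A\|^2=O(\langle\xi\rangle)$. All objects below are Möbius covariant, so we may take the discs to be bounded. The letter $K$ denotes constants independent of $t_1,\xi,y$.

*The jump matrix.* Let $\Theta^s$, $Y^s$, $Q^s$ correspond to the time $t_1+sy$, $0\le s\le1$. A dot denotes $\partial_s$. The vector field $w=\dot\Theta^s/(\Theta^s)'$ is holomorphic near the discs and is $O(|y|)$. Integrating it gives maps $\varphi_s=\mathrm{id}+O(|y|)$ with
$$\Theta^0\circ\varphi_s=\Theta^s,\qquad\dot\varphi_s=w\varphi_s'.$$
For small $s$ the monodromy data of $Y^s$ and $Y^0$ agree. Hence
$$\Phi_+=Y^s\,(Y^0\circ\varphi_s)^{-1},\qquad\Phi_-=Y^s\,(Y^0)^{-1}$$
are holomorphic and invertible inside and outside the discs, respectively.

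The jump $g=\Phi_-^{-1}\Phi_+=Y^0(Y^0\circ\varphi_s)^{-1}$ is the parallel transport of $A$ along a segment of length $O(|y|)$. It is therefore defined for all $s\in[0,1]$, and $|g|\le e^{K\|A\||y|}$ on slightly smaller annuli. Moreover,
$$\dot g=-gb,\qquad b=w\mathcal A,\qquad\mathcal A=\varphi_s'\cdot A\circ\varphi_s .$$

*The determinant.* Let $P$ be the Cauchy projection of $L^2(\mathcal C,\mathbb C^2)$ onto the space $H_+$ of functions holomorphic in the discs. On $H_+$, put $\mathsf T=PgP$ and define $\mathsf U$ by $\dot{\mathsf U}=-\mathsf U\,PbP$, $\mathsf U(0)=1$. Then
$$\partial_s(\mathsf T\mathsf U^{-1})=-Pg(1-P)bP\,\mathsf U^{-1}.\tag{4.1}$$
We have $Pg(1-P)=[P,g](1-P)$, and $[P,g]$ has the analytic kernel
$$\frac{g(\zeta')-g(\zeta)}{2\pi i(\zeta'-\zeta)}.$$
Also $\|\mathsf U^{-1}\|\le e^{K\|A\||y|}$. Thus $\mathsf T\mathsf U^{-1}-1$ maps $H_+$ into bounded holomorphic functions on fixed annuli, with norm at most $e^{K(1+\|A\||y|)}$.

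Its $k$-th singular value is consequently at most $e^{K(1+\|A\||y|)}\varrho^k$, for a fixed $\varrho<1$. Summing the logarithms, we find that $\Delta(s)=\det(\mathsf T\mathsf U^{-1})$ obeys
$$\log|\Delta(s)|\le K(1+\|A\||y|)^2.\tag{4.2}$$

*Comparison with $\tau$.* For small $s$, we have $P\Phi_-P=P\Phi_-$ and $\mathsf T^{-1}=\Phi_+^{-1}P\Phi_-$. Hence
$$\mathsf T^{-1}Pg(1-P)=\Phi_+^{-1}P\Phi_+-P.$$
This operator has range in $H_+$. Its kernel is smooth, and equals $\Phi_+^{-1}\Phi_+'/2\pi i$ on the diagonal. So (4.1) gives
$$\partial_s\log\Delta=-\frac1{2\pi i}\oint_{\mathcal C}w\operatorname{tr}(\Phi_+^{-1}\Phi_+'\mathcal A)\,d\zeta=-\frac1{2\pi i}\oint_{\mathcal C}w\bigl(Q^s-\tfrac12\operatorname{tr}\mathcal A^2\bigr)d\zeta.$$
The second equality holds because the system at time $s$ is $\Phi_+'\Phi_+^{-1}+\Phi_+\mathcal A\Phi_+^{-1}$. Subtracting this from (3.2), we get
$$\partial_s\log\frac{\tau}{\Delta}=\frac1{2\pi i}\oint_{\mathcal C}w\bigl((\Theta^s)'^2-\tfrac12\operatorname{tr}\mathcal A^2\bigr)d\zeta.$$
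The integrated form of this identity extends to $s\in[0,1]$ by analyticity. The right side equals $\xi\cdot y$ at $s=0$, and it varies by $O((1+\|A\|^2)|y|^2)$ on $[0,1]$. Combining this with (4.2) finishes the proof. ∎

### 4.2 Proof of Theorem B

Take $t_0=0$ and a small $\varepsilon>0$. Put
$$a_\xi(t)=e^{\xi\cdot t-\varepsilon\langle\xi\rangle},\qquad t_\xi=\varepsilon\bar\xi/\langle\xi\rangle .$$
On the ball $|t|\le\varepsilon$ we have $|a_\xi|\le1$. Apply Proposition 4.1 with $t_1=t_\xi$, and rescale the resulting tau function to
$$\tau_\xi(t)=a_\xi(t)\sum_\alpha c_\alpha(\xi)\,(t-t_\xi)^\alpha,\qquad c_0=1 .$$
Here the $c_\alpha$ are the Taylor coefficients of the function estimated in that proposition. We will show that $\tau_\xi-a_\xi$ is an integral of the functions $a_{\xi'}$ with small total mass.

Cauchy's formula on the torus $|w_j|=R$ gives
$$(t-t_\xi)^\alpha a_\xi(t)=\frac{\alpha!}{(2\pi i)^d}\oint a_{\xi+w}(t)\,e^{\chi(w)}\prod_j\frac{dw_j}{w_j^{\alpha_j+1}},\qquad\chi(w)=\varepsilon\langle\xi+w\rangle-\varepsilon\langle\xi\rangle-w\cdot t_\xi .$$
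Concavity of the square root and the triangle inequality yield
$$\operatorname{Re}\chi(w)\le\varepsilon\min\Bigl(\frac{|w|^2}{2\langle\xi\rangle},\ 2|w|\Bigr).$$
For $m=|\alpha|\ge1$, choose
$$\varrho=\min\bigl(\sqrt{m/\langle\xi\rangle},\ \delta/\sqrt d\bigr),\qquad R=\frac m{\varrho\sqrt\varepsilon}.$$
Proposition 4.1 gives $|c_\alpha|\le Ke^{Kdm}\varrho^{-m}$. If $2\sqrt\varepsilon\le\delta$, then $\operatorname{Re}\chi\le dm$ on the torus, for either value of $\varrho$. So the term with index $\alpha$ is an integral of the $a_{\xi'}$ of mass at most
$$Ke^{(K+1)dm}\,\alpha!\,(\varrho R)^{-m}\le Ke^{(K+1)dm}\,\varepsilon^{m/2}.$$
For small $\varepsilon$, the sum of these bounds over $\alpha\ne0$ is at most $1/2$, uniformly in $\xi$. Thus, on the ball,
$$\tau_\xi=a_\xi+\int a_{\xi'}\,\mathsf k(\xi,d\xi'),\tag{4.3}$$
where $\mathsf k$ is a Borel kernel of total variation at most $1/2$. In particular $|\tau_\xi|\le3/2$.

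The same Cauchy formula with $\xi=0$ and $R=m/\varepsilon$ represents $t^\alpha$ with mass at most $e^\varepsilon(e^{\sqrt d}\varepsilon)^m$. Summing the Taylor series of $f$, we obtain $f=\int a_\xi\,d\mu_0$ with $\mu_0$ finite, provided $\varepsilon$ is small enough. By (4.3), the measure
$$\mu=\sum_{j\ge0}(-1)^j\mu_0\mathsf k^j$$
satisfies $\int\tau_\xi\,d\mu=f$. A local operator is continuous, so it can be applied under the integral sign. This proves the last assertion. ∎

### 4.3 Proof of Theorem C

Let $w$ be a noncommutative polynomial in the $\Pi_e$, and let $\hat w$ be the same polynomial in the $\hat\Pi_e$. Theorem A gives $\hat wT=Tw$. In particular,
$$\hat w_{11}\tau=w_{11}\tau,\qquad\hat w_{21}\tau=w_{21}\tilde\tau,\qquad\hat w_{12}\tilde\tau=w_{12}\tau.\tag{4.4}$$

The functions $w_{11}$ generate $\mathfrak R$. Indeed, $w_{11}=\operatorname{tr}(\Pi_ow)$. Conversely, $\operatorname{tr}w=w_{11}+w^*_{11}$, where $w^*$ is the adjugate matrix. It is again a polynomial in the projectors, since $\Pi_e^*=1-\Pi_e$.

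So (4.4) provides an operator $\hat X$ for every $X\in\mathfrak R$. It is unique by Theorem B, and uniqueness makes $X\mapsto\hat X$ a homomorphism. If $\hat X=0$, then $X$ vanishes on $\mathcal M$, so the map is injective.

Now let $x$ be irreducible and let $f$ be a joint eigenfunction. Since $\Pi_o=E_{11}$, there are polynomials $a,b$ in the projectors with $a_{12}=b_{21}=1$ at $x$. Put $g=\hat b_{21}f$. We check that $F=\operatorname{diag}(f,g)$ satisfies $\hat wF=Fw$ for every $w$, with numerical entries evaluated at $x$.

The $(1,1)$ entry holds by assumption. Since $E_{22}=1-\Pi_o$ is itself a polynomial in the projectors,
$$\hat w_{12}g=(\hat wE_{22}\hat b)_{11}f=w_{12}f .$$
By (4.4), the operators $\hat w_{21}\hat a_{12}\hat b_{21}$ and $\hat b_{21}\hat a_{12}\hat w_{21}$ agree on every tau function. By Theorem B they are equal. Applying both to $f$ gives $\hat w_{21}f=w_{21}g$. Applying this last identity to the polynomial $wE_{22}b$ gives $\hat w_{22}g=w_{22}g$.

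Theorem A now shows that $f$ is a multiple of $\tau$. ∎

## 5 Painlevé V and Painlevé I

### 5.1 Proof of Theorem D

Put $\Delta_\nu=\theta_\nu^2+\frac{c-1}{24}$. Consider a confluent block with primary fields at $0$ and $t$, a degenerate field at $z$, and a rank 1 Whittaker vector at infinity. Its BPZ operator is
$$L=\partial_z^2+\beta^2\Bigl(\frac{\partial_z}z-\frac{t\,\partial_t}{z(z-t)}-\frac14-\frac{\theta_*+\beta/2}z-\frac{\Delta_0}{z^2}-\frac{\Delta_t}{(z-t)^2}\Bigr).\tag{5.1}$$
Direct substitution shows that its poles are admissible, with
$$\psi_\pm=u_\nu^{(1-\beta^2)/2\pm\beta\theta_\nu}\quad(\nu=0,t),\qquad\psi_+=z^{\beta\theta_*}e^{\beta z/2},\quad\psi_-=z^{-\beta\theta_*-\beta^2}e^{-\beta z/2}\quad(\nu=\infty).$$

Let $o$ be the end $\arg\beta z=\pi/2$. Let $m_0=(a_{ij})$ and $m_t=(b_{ij})$ be $q$ times the monodromy operators around $0$ and $t$, written in the frame $J_o$. Choose the loops so that $m_0m_t$ corresponds to a large counterclockwise circle. Proposition 2.2 and (2.4) give
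$$m_\nu+m_\nu^{-1}=p_\nu,\qquad N:=m_0m_t=\begin{pmatrix}1&0\\s_2&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&\delta\end{pmatrix}\begin{pmatrix}1&s_1\\0&1\end{pmatrix},\tag{5.2}$$
where $s_1,s_2\in\mathcal D^\infty$, $\alpha=q^2e_*^2$ and $\delta=e_*^{-2}$. Note that $\alpha\delta=q^2$. Write $a=a_{11}$, $b=b_{11}$, $y=s_1s_2$, and define
$$\hat X_+=\frac a{qe_*},\qquad\hat X_-=\frac b{qe_*},\qquad\hat X_\sigma=\frac{\alpha y+\alpha+\delta}q.\tag{5.3}$$

Put $\gamma=\alpha^{-1}-\delta$. We compare entries in the identities
$$m_0=Nm_t^{-1},\qquad m_t=m_0^{-1}N,\qquad m_t^{-1}=N^{-1}m_0,\qquad m_0^{-1}=m_tN^{-1},$$
and in $N$ and $N^{-1}$, always using $m_\nu^{-1}=p_\nu-m_\nu$. This gives
$$\begin{aligned}\mathsf f&:=s_1b_{21}=p_t-b-\alpha^{-1}a,&\mathsf g&:=a_{12}s_2=p_0-a-\alpha^{-1}b,\\a_{21}&=s_2a-\delta b_{21},&b_{12}&=bs_1-\delta a_{12},\\s_1(p_t-b_{22})&=bs_1+\gamma a_{12},&(p_0-a_{22})s_2&=s_2a+\gamma b_{21},\\a_{12}b_{21}&=\alpha-ab,&b_{21}a_{12}&=\delta^{-1}-(p_t-b_{22})(p_0-a_{22}).\end{aligned}\tag{5.4}$$

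The $(1,1)$ entry of $m_0^2=p_0m_0-1$ now becomes
$$q^2ab-ba=\alpha(q^2-1).\tag{5.5}$$
The element $N+N^{-1}=m_0m_t+m_tm_0-p_0m_t-p_tm_0+p_0p_t$ commutes with $m_0$ and $m_t$. The $(1,1)$ entries of these two commutators give
$$q^2ya-ay=(q^2-1)(\mathsf g+\delta\mathsf f),\qquad q^2by-yb=(q^2-1)(\mathsf f+\delta\mathsf g).$$
In the variables (5.3), these three relations are (1.5).

Next, multiply the last identity in (5.4) by $s_1$ on the left and by $s_2$ on the right:
$$\mathsf f\mathsf g=\delta^{-1}y-bya-\gamma(b\mathsf f+\mathsf ga)-\gamma^2(\alpha-ab).$$
Expand this, put $x=\alpha y+\alpha+\delta$, and use (5.5). The result is
$$\alpha^{-1}bxa+\delta(a^2+b^2)-(p_t+\delta p_0)a-(p_0+\delta p_t)b-q^{-2}x+A_*=0,$$
which is (1.6).

Now let $\beta=1$. Then (5.1) is the operator of Subsection 3.2 for regular poles at $0$ and $t$, with $\Theta_\infty=z/2+\theta_*\log z$. After transposition and the rescaling $z\mapsto tz$, this is the Painlevé V system of [LNR]. By (3.4), $\tau$ coincides with their tau function.

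The matrices $m_\nu$ are polynomials in the $\hat\Pi_e$. So the operators (5.3) are those of Theorem C, for the functions $X_\pm,X_\sigma$ defined by the same formulas from the numerical monodromy.

These three functions generate $\mathfrak R$. Indeed, a trace of projectors is invariant under diagonal conjugation. By (5.4) and $\operatorname{tr}m_\nu=p_\nu$, it is therefore a polynomial in $a$, $b$ and the four products $a_{12}b_{21}$, $a_{12}s_2$, $s_1b_{21}$, $s_1s_2$. Again by (5.4), each of these is a polynomial in $a,b,y$.

Finally, suppose that $X_+X_-\ne1$. Then $a_{12}b_{21}\ne0$, so the monodromy is irreducible. Applying (1.6) to a solution of $\hat X_\pm f=X_\pm f$ gives $\hat X_\sigma f=X_\sigma f$. Theorem C completes the proof. ∎

**Remark 5.1.** For generic parameters, [LNR, Theorem B] gives $\tau=\sum_ne^{2\pi in\eta}\mathcal C_0(\sigma+n)\mathcal B(\sigma+n;t)$. Here $\mathcal B$ is the $c=1$ confluent block of the first kind, $\mathcal C_0$ does not depend on $t$ or $\eta$, and $X_\sigma=2\cos2\pi\sigma$. Integration over $\eta$ shows that the block itself satisfies a linear ODE of infinite order:
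$$\hat X_\sigma\mathcal B(\sigma;t)=2\cos(2\pi\sigma)\,\mathcal B(\sigma;t).$$

### 5.2 Painlevé I

The equation $\ddot\lambda=6\lambda^2+t$ is the compatibility condition of $Y'=AY$ and $\dot Y=BY$, with
$$A=\begin{pmatrix}-\dot\lambda&4(z^2+\lambda z+\lambda^2)+2t\\z-\lambda&\dot\lambda\end{pmatrix},\qquad B=\begin{pmatrix}0&2z+4\lambda\\1/2&0\end{pmatrix}.$$
Its tau function is defined by $\dot\tau/\tau=\frac12\dot\lambda^2-2\lambda^3-t\lambda$. The canonical solutions satisfy
$$Y_k=z^{\sigma_3/4}\begin{pmatrix}2&-2\\1&1\end{pmatrix}\bigl(1+O(z^{-1/2})\bigr)e^{S\sigma_3},\qquad S=\tfrac45z^{5/2}+tz^{1/2}.$$
Consecutive ones differ by triangular matrices with constant Stokes multipliers $s_1,\dots,s_5$ [FIKN].

**Proposition 5.2.** *There are local operators $\hat s_1,\dots,\hat s_5$ on $\mathbb C$ such that every Painlevé I tau function is, up to a factor, the only solution of $\hat s_kf=s_kf$, $k=1,\dots,5$.*

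*Proof.* The second rows of $A'$ and $2B$ agree, and $\frac12\operatorname{tr}A^2=4z^3+2tz+2\dot\tau/\tau$. Hence the second row of $\tau Y_k$ is annihilated by
$$L=\partial_z^2-2\partial_t-4z^3-2tz.$$
In the coordinate $u=z^{-1/2}$, the pole at infinity is admissible of rank 5, with $\psi_\pm=z^{-1/4}e^{\pm S}$. Take six consecutive ends, and let $\hat s_k$ be the off-diagonal entry of $J_{k-1}J_k^{-1}$. The map $J_k$ sends the second row of $\tau Y_k$ to $\tau\cdot1$. It follows that $\hat s_k\tau=s_k\tau$.

Conversely, let $f$ solve the five equations. The row $h=J_k^{-1}(f\cdot1)\,Y_k^{-1}$ is then independent of $k$. It is entire in $z$, and it tends to $(0,f)$ in sectors that cover a neighbourhood of infinity. Thus $h=(0,f)$, so $L$ annihilates the second row of $fY_k$. This gives $\partial_t(f/\tau)=0$. ∎

## 6 Discussion

Several questions remain open here. Theorem B is local, and we have not described the image of the dual transform, which takes analytic functionals to functions of the monodromy. Such a Paley–Wiener theorem should express every eigenfunction of a single operator $\hat X$ as an integral of tau functions over a level set of $X$.

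For Painlevé V, one expects the three families of blocks in [LNR] to diagonalize $\hat X_\sigma$, one of the operators $\hat X_\pm$, and $\hat X_+\hat X_-$, for every $c$. The irregular fusion transformation proposed there would then be a change of eigenbasis. We have proved only the case in Remark 5.1. Our equations fix $\tau$ up to a constant, so they do not evaluate the connection constants conjectured in [LNR].

We derived the relations at $c\ne1$ only for Painlevé V. With several times they should be skein relations, and a proof seems to require two degenerate fields. Ramified poles were treated only for Painlevé I, although Proposition 2.2 applies to them more generally.
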